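# The capillary Gauss curvature flow for all contact angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei, Wang and Weng proved that the capillary Gauss curvature flow contracts a smooth strictly convex hypersurface with acute contact angle to a point, with a soliton as limiting shape. We treat every angle $\theta\in(0,\pi)$ and require neither smoothness nor strict convexity. The flow has a unique weak solution. It shrinks to a point, and its rescalings subconverge to solitons. The limit is unique as soon as one subsequential limit is smooth, or if the initial body is rotationally symmetric. There are two sharp thresholds. The body can leave the supporting plane exactly when $\theta>\pi/2$, so the classical theorem is false for every obtuse angle. The spherical cap is attracting below an angle $\theta_1(n)\in(\pi/2,\pi)$ and unstable above it.

## 1. Introduction

Firey [9] introduced the Gauss curvature flow as a model for wearing stones. Tso [22] showed that it contracts closed convex hypersurfaces to points. The limiting shape is a sphere, by Andrews [2] for surfaces and by Guan–Ni [10] and Brendle–Choi–Daskalopoulos [6] in general.

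Let $n\ge1$, $E=E_{n+1}$ and $\Pi=\partial\mathbb R^{n+1}_+$. Mei, Wang and Weng [17] introduced the capillary version
$$
\partial_tX=-K(\nu-\cos\theta\,E),\qquad \langle\nu,E\rangle=\cos\theta\ \text{ along }\partial\Sigma_t\subset\Pi. \tag{1.1}
$$
Their Theorem 1.1 states that for $\theta<\pi/2$ a smooth strictly convex initial hypersurface shrinks to a point of $\Pi$ and converges to a soliton after rescaling. The acute angle enters through the boundary $C^2$ estimate. The related flows in [12, 15, 19] are also treated only for angles at most $\pi/2$. We study (1.1) for all $\theta$.

Write $c=\cos\theta$, $s=\sin\theta$, and
$$
S=\{x\in\mathbb S^n:x_{n+1}\ge c\},\qquad \ell=1-cx_{n+1},\qquad d\mu=\ell\,1_S\,dx .
$$
Let $\mathcal K_\theta$ be the class of convex bodies obtained by intersecting $\overline{\mathbb R^{n+1}_+}$ with half-spaces whose outer normals lie in $S$. A body is *classical* if it is bounded by $\Pi$ and a smooth strictly convex hypersurface meeting $\Pi$ at the angle $\theta$. The unit spherical cap bounds a classical body $\mathcal C$, with support function $\ell$ on $S$.

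A *weak solution* of (1.1) is a shrinking family of convex bodies which, per unit time, loses the volume $\mu(\omega)$ through the boundary points with normal in $\omega$ (Definition 3.2). A *soliton* is a convex body containing the origin whose support function $h$ and area measure $\sigma$ satisfy $h\,d\sigma=d\mu$. For classical bodies this is the equation $K=\langle X,\nu\rangle/\ell$ of [17].

**Theorem 1.1.** *Let $\theta\in(0,\pi)$, $\Omega_0\in\mathcal K_\theta$ and $T^*=|\Omega_0|/((n+1)|\mathcal C|)$.*

1. *There is a unique weak solution $\Omega_t\in\mathcal K_\theta$, $0\le t<T^*$. It agrees with the classical solution whenever that exists, and it shrinks to a point $p$ as $t\to T^*$.*
2. *Suppose $\Omega_0$ is classical and $0<t<T^*$. Up to a set of zero area, $\partial\Omega_t$ consists of $\Omega_t\cap\Pi$ and a smooth strictly convex hypersurface. This hypersurface moves with normal speed $\ell K$, and its Gauss map is a diffeomorphism onto the interior $S^\circ$.*
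3. *The bodies $\widetilde\Omega_t=(|\mathcal C|/|\Omega_t|)^{1/(n+1)}(\Omega_t-p)$ form a relatively compact family in the Hausdorff metric. Every subsequential limit as $t\to T^*$ is a soliton.*
4. *If one limit is classical, the whole family converges to it, and the support functions converge smoothly on compact subsets of $S^\circ$.*

**Theorem 1.2.** *There is an angle $\theta_1=\theta_1(n)\in(\pi/2,\pi)$, defined in Lemma 2.1, such that the following hold.*

1. *If $\theta\le\pi/2$, every solution becomes classical before $T^*$, and $\widetilde\Omega_t\to\mathcal C$ smoothly.*
2. *If $\theta>\pi/2$, there is an open set of initial bodies, containing classical ones, for which $\Omega_t$ leaves $\Pi$ before $T^*$. For these the classical solution breaks down early and $p\notin\Pi$.*
3. *If $\theta<\theta_1$, then $\widetilde\Omega_t\to\mathcal C$ for all $\Omega_0$ in a Hausdorff neighbourhood of $\mathcal C$ in $\mathcal K_\theta$. If $\theta>\theta_1$, there are classical bodies arbitrarily $C^\infty$-close to $\mathcal C$ for which $\mathcal C$ is not even a subsequential limit.*
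4. *If $\Omega_0$ is rotationally symmetric, then $\widetilde\Omega_t$ converges, for every $\theta$. The limit is classical if $p\in\Pi$, and is a drop with one conical tip otherwise.*

One point remains open. For obtuse angles and non-symmetric data, we do not prove uniqueness of the limit when no subsequential limit is classical.

The starting observation is that (1.1) is an anisotropic Gauss curvature flow of closed bodies, whose density $\ell1_S$ vanishes outside $S$. The weak formulation is of Aleksandrov type, as in [4, 11], and the entropy argument follows [5, 9, 10, 17]. Two further ingredients deal with obtuse angles. First, the complement of $S$ is then convex, so Caffarelli's localization theorem keeps singularities out of $S^\circ$. Second, we prove a Łojasiewicz–Simon inequality [21] in a *Hausdorff* neighbourhood of a classical soliton. In its proof the Alexandrov–Fenchel inequalities replace the missing boundary regularity.

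Theorem 1.2(1) uses the acute case of [17, Conjecture 1.2]. We do not claim that rigidity statement as new; to our recollection it has been announced by Mei and Weng. We include a short proof, based on the method of Ivaki–Milman [13].

*Organization of the paper.* Section 2 collects preliminaries, and Section 3 constructs the flow. Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.2. Section 6 lists open questions.

## 2. Preliminaries on capillary convex bodies

### 2.1. Support functions and mixed volumes

Put $A=\nabla^2h+hI$ and $H=\operatorname{tr}A^{-1}$. Classical bodies correspond to smooth functions on $S$ with $A>0$ and with outer normal derivative $\cot\theta\,h$ on $\partial S$. They are closed under Minkowski addition [18, Section 2]. Hence every smooth function satisfying this Robin condition extends to a difference of support functions that vanishes at $-E$. The flow (1.1) reads $h_t=-\ell/\det A$, and it has a classical solution for a short time for every $\theta$ [17, Section 3.1].

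A body $\Omega\in\mathcal K_\theta$ is determined continuously by $h|_S$. Its area measure is concentrated on $S\cup\{-E\}$, and on $S$ if $\Omega$ misses $\Pi$. Area measures are weakly continuous, so every $\Omega\in\mathcal K_\theta$ near a classical body meets $\Pi$.

We use the Alexandrov–Fenchel inequality [20, Chapter 7] in the form
$$
V(f,f,\mathbf L)\,V(M,M,\mathbf L)\le V(f,M,\mathbf L)^2. \tag{2.1}
$$
Here $f$ is a difference of support functions, $M$ is a convex body, and $\mathbf L$ is a list of $n-1$ convex bodies.

For a classical body $\Omega$ with $h>0$ on $S$, set $dV=h\det A\,dx$ and
$$
\Delta_\Omega F=\frac{\operatorname{div}(h^2\det A\;A^{-1}\nabla F)}{h\det A},\qquad
\mathcal D_\Omega(F)=\int_S\big(hA^{-1}(\nabla F,\nabla F)-nF^2\big)\,dV .
$$
The operator $\Delta_\Omega$ is self-adjoint in $L^2(dV)$ under the Neumann condition, and
$$(\Delta_\Omega+n)(\phi/h)=\operatorname{tr}\big(A^{-1}(\nabla^2\phi+\phi I)\big).$$
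If $\phi$ satisfies the Robin condition and $f(-E)=0$, then
$$
n(n+1)V(f,\phi,\Omega[n-1])=\int_S \frac fh\,(\Delta_\Omega+n)\frac\phi h\,dV .
$$
By (2.1) and density, $\mathcal D_\Omega(F)\ge0$ for all $F\in H^1(S)$ with $\int F\,dV=0$.

Now let $f$ be any difference of support functions with $f(-E)=0$. Approximate $f|_S$ in $H^1$ by Robin functions $\phi$ with $V(f-\phi,\Omega[n])=0$, and apply (2.1) to $f-\phi$. This gives
$$
-n(n+1)V(f,f,\Omega[n-1])\ge\mathcal D_\Omega(f/h). \tag{2.2}
$$

### 2.2. The spectrum of the cap

We have $\Delta_{\mathcal C}F=\ell^{-1}\operatorname{div}(\ell^2\nabla F)$. The functions $\eta_i=x_i/\ell$, $1\le i\le n$, are Neumann eigenfunctions of $-\Delta_{\mathcal C}$ with eigenvalue $n$. Let $n+q(\theta)$ be the first nonzero eigenvalue on rotationally symmetric functions.

**Lemma 2.1.** *The function $q$ is continuous and strictly decreasing, and $q(\theta_1)=1$ for a unique $\theta_1\in(\pi/2,\pi)$. For $\theta<\theta_1$, all eigenvalues on the orthogonal complement of $1,\eta_1,\dots,\eta_n$ exceed $n+1$.*

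*Proof.* Use the variable $m=(x_{n+1}-c)/\ell\in[0,1]$. Then
$$\Delta_{\mathcal C}F=PF''-n(m+c)F',\qquad P=(1+cm)(1-m^2).$$
Put $W=(1-m^2)^{n/2}(1+cm)^{-n}$. The derivative $g$ of the first nonconstant eigenfunction satisfies $(WPg')'+qWg=0$ and $g(0)=0$, and we may take $g>0$ on $(0,1]$. Thus
$$
q=\min_{g(0)=0}\frac{\int PWg'^2}{\int Wg^2},\qquad
g(m)=q\int_0^m\!\!\int_y^1\frac{(1-x^2)^{n/2}(1+cy)^{n-1}}{(1-y^2)^{n/2+1}(1+cx)^n}\,g(x)\,dx\,dy .
$$
The kernel is positive and strictly decreasing in $c$, because $y<x$. Comparing the positive eigenfunctions shows that $q$ is strictly increasing in $c$. Continuity follows from the first formula.

At $c=0$ we have $g=m$ and $q=n+2$. As $c\to-1$, test the quotient with $g=m$. For $n\ge2$ it tends to $0$, since $W/\int W$ concentrates at $m=1$. For $n=1$ it tends to $(3\pi/16)/(\pi/4+2/3)<1$. This gives $\theta_1$.

Now separate variables using spherical harmonics on $\mathbb S^{n-1}$. In degree one the ground states are the $\eta_i$, and the second eigenvalue is at least $n+q$ by min–max. For $n\ge2$,
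$$-\Delta_{\mathcal C}(\eta_1\eta_2)=(2n+2s^2/\ell)\,\eta_1\eta_2,$$
and $\eta_1\eta_2$ has a positive radial profile. So all eigenvalues in degrees at least two exceed $2n$. ∎

## 3. The weak capillary Gauss curvature flow

Let $(\Omega_t)_{0\le t<T}$ be a continuous decreasing family of convex bodies. For $D\subset\mathbb S^n\times[0,T)$ put
$$
\mathcal X(D)=\{X:\ X\in\Omega_t\text{ and }\langle X,x\rangle=h(x,t)\text{ for some }(x,t)\in D\}.
$$

**Lemma 3.1.** *Almost every $X$ corresponds to at most one pair $(x,t)$. Hence $D\mapsto|\mathcal X(D)|$ is a Borel measure, and it gives $\mathbb S^n\times[0,t]$ the mass $|\Omega_0|-|\Omega_t|$.*

*Proof.* A point lying on $\partial\Omega_t$ for two values of $t$ lies on $\partial\Omega_r$ for a rational $r$. Such points form a null set.

Next fix unit vectors $e_1\ne e_2$. Consider the points that have, at some time, two normals $x_1,x_2$ in small fixed neighbourhoods of $e_1,e_2$. Of two such points, one, say $Y$, lies in the body belonging to the other, $X$. Then $\langle Y-X,x_i\rangle\le0$ for both normals at $X$. So $Y-X$ avoids a fixed double cone about $e_1-e_2$, and the set lies in a Lipschitz graph. Countably many such sets cover all points with two normals.

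Finally, by continuity every point of $\Omega_0\setminus\Omega_t$ lies on some $\partial\Omega_r$ with $r<t$. ∎

**Definition 3.2.** The family is a *weak solution* if $|\mathcal X(D)|=(\mu\otimes dt)(D)$ for all Borel sets $D$.

In particular $|\Omega_t|=|\Omega_0|-(n+1)|\mathcal C|t$. Classical solutions are weak solutions: the map $(x,t)\mapsto X$ has Jacobian $-h_t\det A=\ell$ on $S$, and the other normals occur only on $\Pi$. Computing volumes of cones shows that $\Omega$ is a soliton exactly when $(1-(n+1)t)^{1/(n+1)}\Omega$ is a weak solution.

**Proposition 3.3.** *Every convex body $\Omega_0$ has a unique weak solution on $[0,T^*)$, depending continuously on $\Omega_0$. Moreover,*
$$
\Omega_t=\Omega_0\cap\bigcap_{x\in S}\{X:\langle X,x\rangle\le h(x,t)\}. \tag{3.1}
$$
*In particular, the class $\mathcal K_\theta$ is preserved.*

*Proof.* *Existence.* Take smooth functions $0<f_j\le2$ on $\mathbb S^n$, equal to $\ell$ on $S$ and tending to $0$ elsewhere. Take smooth strictly convex bodies $\Omega_0^j\to\Omega_0$. By [3], the flow
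$$
h_t=-\Psi,\qquad \Psi=f_j/\det A, \tag{3.2}
$$
has a smooth strictly convex solution until it shrinks to a point. The bodies are nested and their volumes are linear in $t$. So the solutions are equicontinuous on compact subintervals of $[0,T^*)$, and a subsequence converges.

For compact $D$ we have $\limsup\mathcal X_j(D)\subset\mathcal X(D)$, and hence $|\mathcal X(D)|\ge(\mu\otimes dt)(D)$. The two measures have the same mass on $\mathbb S^n\times[0,t]$, so they agree. The same argument shows that limits of weak solutions are weak solutions.

*Uniqueness.* Let $\Omega_t,\Omega'_t$ be solutions with $\Omega_0'\subset\Omega_0$, and put $\Omega''_t=\Omega'_{(1+\varepsilon)t}$. Fix $t_1$ smaller than the lifetimes of $\Omega_t$ and $\Omega_t''$, and set
$$
D=\{(x,t):t<t_1,\ h''>h\},\qquad Z=\bigcup_{t<t_1}(\Omega_t''\setminus\Omega_t).
$$
Clearly $\mathcal X''(D)\subset Z$. If $X\in\Omega''_t\setminus\Omega_t$, then $X\in\partial\Omega_r$ for some $r<t$. Outside a null set, $X$ is interior to $\Omega''_r$, so $X\in\mathcal X(D)$. Therefore
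$$(1+\varepsilon)(\mu\otimes dt)(D)\le|Z|\le(\mu\otimes dt)(D),$$
and $|Z|=0$. Letting $\varepsilon\to0$ gives $\Omega'_t\subset\Omega_t$. Uniqueness and continuous dependence follow.

Finally, almost every point of $\Omega_0\setminus\Omega_t$ is removed with a normal in $S$. Such a point is not interior to the right side of (3.1), which proves (3.1). ∎

## 4. The normalized flow

### 4.1. Entropy and subsequential limits

Let $\langle\cdot\rangle$ denote the $\mu$-average. Put $\lambda=(|\Omega|/|\mathcal C|)^{1/(n+1)}$ and $h_z=h-\langle z,x\rangle$. As in [17], define
$$
\mathcal E(\Omega,z)=\Big\langle\log\frac{h_z}{\lambda\ell}\Big\rangle,\qquad \mathcal E(\Omega)=\sup_{z\in\Omega}\mathcal E(\Omega,z).
$$
Let $z$ be the centroid and let $Y,Y'$ realize the diameter. Then $h_z(x)\ge|\langle Y-Y',x\rangle|/(n+2)$, so
$$
\operatorname{diam}\Omega\le C\lambda\,e^{\mathcal E(\Omega,z)}\le C\lambda\,e^{\mathcal E(\Omega)}. \tag{4.1}
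$$
In particular, the entropy at the centroid is bounded below.

**Lemma 4.1.** *Let $t_1<t_2$ and $z\in\Omega_{t_2}$. Then $\mathcal E(\Omega_{t_2},z)\le\mathcal E(\Omega_{t_1},z)$. If both values are finite and $d$ is their difference, then*
$$
\Big\langle\Big|\log\frac{h_z(t_2)/\lambda(t_2)}{h_z(t_1)/\lambda(t_1)}\Big|\Big\rangle\le d+2\sqrt{d\,\log\frac{\lambda(t_1)}{\lambda(t_2)}}. \tag{4.2}
$$

*Proof.* First consider (3.2), with $f_j\,dx$ in place of $\mu$, and an interior point $z$. Put $\tau=-\log\lambda$ and $g=-\partial_\tau\log h_z$. The formula $(n+1)|\Omega|=\int h_z\det A$ gives $\langle1/g\rangle=1$. Hence
$$
\partial_\tau\log(h_z/\lambda)=1-g,\qquad -\partial_\tau\mathcal E=\langle g\rangle-1=\Big\langle\frac{(g-1)^2}{g}\Big\rangle\ge\langle(1-g)_+^2\rangle. \tag{4.3}
$$
Integrate, use $|y|=2y_+-y$ and the Cauchy–Schwarz inequality, and let $j\to\infty$.

For a boundary point $z$, approach it along a segment from the interior. The entropy is continuous along such a segment, by concavity and Fatou's lemma. ∎

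**Proposition 4.2.** *The bodies $\Omega_t$ shrink to a point $p$, and Theorem 1.1(3) holds. More precisely, let $t_j\to T^*$ and $\lambda_j=\lambda(t_j)$. Then the solutions $\lambda_j^{-1}(\Omega_{t_j+\lambda_j^{n+1}t}-p)$ subconverge to the homothetic flow of a soliton.*

*Proof.* By Lemma 4.1, $\mathcal E(\Omega_t)$ is non-increasing. So (4.1) gives both the point $p$ and the compactness.

For any points $z_r\in\Omega_r$ we have $z_r\to p$. Lemma 4.1 and Fatou's lemma then give
$$
\mathcal E(\Omega_t,p)\ge\limsup_{r\to T^*}\mathcal E(\Omega_r,z_r). \tag{4.4}
$$
Taking centroids shows that $\mathcal E(\Omega_t,p)$ is bounded below, so it converges.

Let $\Omega^*_t$ be a limit of the rescaled solutions, and put $\lambda^*(t)=(1-(n+1)t)^{1/(n+1)}$. By (4.2), $h^*(\cdot,t)=\lambda^*(t)h^*(\cdot,0)$ on $S$. By (3.1), $\Omega^*_t\supset\lambda^*(t)\Omega^*_0$. The volumes agree, so the bodies are equal. ∎

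### 4.2. Curvature estimates

**Proposition 4.3.** *Suppose $h(\cdot,t_0)<h(\cdot,0)$ on $S$. On compact subintervals of $(t_0,T^*)$ the following hold.*

1. *The area measure on $S$ is absolutely continuous. Its density and $-h_t$ lie between positive constants on $S$.*
2. *If $\theta\le\pi/2$, the solution is classical.*
3. *If $\theta>\pi/2$, then $h$ is smooth in $S^\circ$, where $A>0$ and $h_t=-\ell/\det A$.*

*The estimates are uniform for all initial bodies sufficiently close to $\Omega_0$; in (3) they are local in $S^\circ$.*

*Proof.* (1) Along (3.2), the operator $\mathcal L=\partial_t-\Psi A^{ij}\nabla_{ij}$, where $(A^{ij})=A^{-1}$, satisfies
$$\mathcal L\Psi=H\Psi^2,\qquad \mathcal Lh=H\Psi h-(n+1)\Psi.$$
Choose the origin so that $h\ge2r>0$ on the time interval considered. At a spatial maximum of Tso's quotient $\varphi=\Psi/(h-r)$,
$$
\varphi_t\le\varphi^2(n+1-rH),\qquad H\ge n(r\varphi/2)^{1/n}.
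$$
This bounds $\Psi$ from above at positive times, independently of $j$.

For the lower bound we use the Harnack inequality [1, 8]. The function $R=\Psi_t/\Psi$ satisfies
$$\mathcal LR\ge2A^{ij}\Psi_iR_j+(1+1/n)R^2.$$
Hence $t^{n/(n+1)}\Psi$ is non-decreasing, and
$$
\Psi(x,t)\ge\frac{h(x,0)-h(x,t)}{(n+1)t}.
$$
Thus $\Psi$ lies between positive constants in a neighbourhood of $S$. Since $\det A=f_j/\Psi$, assertion (1) follows as $j\to\infty$.

(2) Classical bodies are dense in $\mathcal K_\theta$. To see this for $\theta<\pi/2$, approximate $\sigma|_S$ weakly by smooth positive densities with vanishing horizontal moments. Each is the area density of a classical body by [16, Theorem 1.1]. These bodies converge after translation, by the continuity of Minkowski's problem. Their flows are classical until extinction [17, Theorem 3.1]. For $\theta=\pi/2$, use instead smooth bodies symmetric about $\Pi$, together with [22].

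By (1), these flows have uniform two-sided bounds for $K$. This suffices when $n=1$. For $n\ge2$ let $\Phi=\operatorname{tr}A$. The concavity of $\log\det$ and the identity $\Delta A=\nabla^2\Phi+nA-\Phi I$ give
$$
\Phi_t\le\ell K\big(A^{ij}\Phi_{ij}+n^2-H\Phi\big)+K|\nabla\ell|^2/\ell .
$$
The outer normal derivative of $\Phi$ is non-positive when $\cot\theta\ge0$ [17, proof of Proposition 3.8]. Also $H\ge C^{-1}\Phi^{1/(n-1)}$. So
$$(\max\Phi)'\le C-C^{-1}(\max\Phi)^{n/(n-1)},$$
which bounds $\Phi$ at later times independently of its initial size. The regularity theory for concave uniformly parabolic equations with oblique boundary conditions [14, Chapter XIV] bounds all derivatives.

(3) In a projective chart about a point of $S^\circ$, the support function becomes a convex function $U$. The approximations (3.2) solve $-U_t\det D^2U=\psi(y)$, with a fixed smooth $\psi>0$.

By (1), the Monge–Ampère measure of the limit has density between positive constants. Caffarelli's theorem [7] says that a contact set of such a function is either a point or has no extreme point in the domain. Suppose a normal cone of $\Omega_t$ meets $S^\circ$. The complement of $S^\circ$ is spherically convex, so the cone has an extreme ray through $S^\circ$. The cone is therefore a single ray, and $U(\cdot,t)$ is strictly convex.

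Fix a point $(y_0,t_1)$. Subtract from $U$ a supporting affine function there, plus a small positive constant. Since $-U_t$ lies between positive constants, the region $\{U<0,\ t\le t_1+\varepsilon\}$ is compactly contained in the domain for small $\varepsilon$. The same holds for the approximations, to which we apply Pogorelov's argument.

The operator $\mathcal M=U_t^{-1}\partial_t+U^{ij}\partial_{ij}$ satisfies $\mathcal MU=n+1$ and $\mathcal MU_k=(\log\psi)_k$. Consider a maximum of $\log(-U)+\log U_{ee}+\frac12|DU|^2$ over points and unit vectors $e$. Take $e=e_1$ and $D^2U$ diagonal there. Then
$$
\frac{U_i}U+\frac{U_{11i}}{U_{11}}+U_iU_{ii}=0,\qquad
\mathcal M\log U_{11}\ge\sum_{i>1}\frac{U_{11i}^2}{U_{ii}U_{11}^2}-\frac C{U_{11}} .
$$
The first relation gives $U_i^2/U^2\le U_{11i}^2/U_{11}^2+2U_i^2U_{ii}/|U|$. Hence
$$
0\ge U_{11}-C-\frac C{|U|}-\frac C{U^2U_{11}} ,
$$
and so $|U|\,|D^2U|\le C$. The equation is now locally uniformly parabolic and concave, and the interior estimates in [14] give smoothness.

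All quantities used above are stable under uniform convergence of $h$. This gives the last assertion. ∎

For classical $\Omega_0$, the short-time solution shows that the hypothesis of Proposition 4.3 holds for every $t_0>0$. Parts (1)–(3) of Theorem 1.1 are therefore proved.

### 4.3. Uniqueness of the limit

Let $\Omega_*$ be a classical soliton, so that its measure $dV$ equals $d\mu$. Write $\|\cdot\|$ for the $L^2(\mu)$ norm. For $\Omega\in\mathcal K_\theta$ near $\Omega_*$ put
$$
J(\Omega)=\int\log h\,d\mu-|\Omega|,\qquad v=\frac h{h_*}-1 .
$$
When $\sigma|_S$ is absolutely continuous, define the gradient $G$ of $J$ by
$$G\,d\mu=h_*\,(h^{-1}d\mu-d\sigma)\quad\text{on }S.$$
Its linearization at $\Omega_*$ is $v\mapsto-(\Delta_{\Omega_*}+n+1)v$.

Let $\mathsf P$ be the projection onto the first $N$ Neumann eigenfunctions of $\Delta_{\Omega_*}$, with $N$ large. Apply the analytic implicit function theorem in $C^{2,\beta}$. For small $\xi$ in the range of $\mathsf P$, it gives classical bodies $\Omega_\xi$ with
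$$\mathsf Pv_\xi=\xi,\qquad (1-\mathsf P)G_\xi=0.$$
The function $j(\xi)=J(\Omega_\xi)$ is analytic, $\nabla j=G_\xi$, and
$$
j(\xi)=j(0)-\frac12\int\xi\,(\Delta_{\Omega_*}+n+1)\xi\,d\mu+O(\|\xi\|^3). \tag{4.5}
$$

**Lemma 4.4.** *Let $N$ be large, and let $\Omega\in\mathcal K_\theta$ be sufficiently close to $\Omega_*$ in the Hausdorff metric. Put $\xi=\mathsf Pv$ and $w=v-v_\xi$. Then*
$$J(\Omega)\ge j(\xi)+\|w\|^2.$$
*If $G\in L^2(\mu)$, then also*
$$
\|w\|+\|G_\xi\|\le C\|G\|,\qquad J(\Omega)-j(\xi)\le C\|G\|^2 .
$$

*Proof.* Put
$$
f=h-h_\xi,\qquad V_k=V(\Omega[k],\Omega_\xi[n+1-k]),\qquad d_k=\log\frac{V_k^2}{V_{k-1}V_{k+1}}\ge0,
$$
and $d=d_1+\dots+d_n$. All $V_k$ are close to $|\mathcal C|$, and $f(-E)=0$. Until the last paragraph of the proof, the constants are independent of $N$.

Since $V_0V_2-V_1^2\le V_0\,V(f,f,\Omega_\xi[n-1])$, inequality (2.2) gives
$$d_1\ge C^{-1}\|\nabla w\|^2-C\|w\|^2.$$
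As $\mathsf Pw=0$, we obtain
$$
d\ge M\|w\|^2,\qquad\text{where }M\to\infty\text{ as }N\to\infty. \tag{4.6}
$$

We have $(n+1)(V_1-V_0)=\int_Sf\,d\sigma_\xi=O(\|w\|)$ and
$$V_{n+1}=V_0\,(V_1/V_0)^{n+1}\exp\Big(-\sum_k(n+1-k)d_k\Big).$$
Hence
$$|\Omega|=|\Omega_\xi|+\int_Sf\,d\sigma_\xi-\Theta d+O(\|w\|^2),$$
with $\Theta$ between positive constants. Expand $\log h$ about $h_\xi$ and use $\int wG_\xi\,d\mu=0$. This gives
$$
J(\Omega)-j(\xi)=\Theta d+O(\|w\|^2). \tag{4.7}
$$
Together with (4.6), this proves the first assertion. We also have $|V_{k+1}-V_k|\le C(\|w\|+d)$ for every $k$.

For the remaining assertions we may assume $\|G\|\le1$. Then $(n+1)(V_{n+1}-V_n)=\int_Sf\,d\sigma=O(\|w\|)$, and
$$
\int_Sf\,(d\sigma_\xi-d\sigma)=\int wG\,d\mu+O(\|w\|^2).
$$
Since $d=\log(V_1/V_0)-\log(V_{n+1}/V_n)$, it follows that
$$d\le C\|w\|\,(\|G\|+\|w\|+d).$$
By (4.6), $\|w\|\le C\|G\|$ and $d\le C\|G\|^2$. Then (4.7) bounds $J(\Omega)-j(\xi)$.

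Finally, let $\phi/h_*$ be a unit vector in the range of $\mathsf P$. Write $B_k=V(\cdot,\cdot,\Omega[k],\Omega_\xi[n-1-k])$. By (2.1), the quadratic form
$$Q_k(\cdot)=B_k(\cdot,h_\xi)^2/V_k-B_k(\cdot,\cdot)$$
is non-negative. Moreover $Q_k(f)\le Cd$, $Q_k(\phi)\le C$ and $B_k(f,h_\xi)=V_{k+1}-V_k$. The Cauchy–Schwarz inequality for $Q_k$ gives $|B_k(\phi,f)|\le C\|G\|$. Therefore
$$
\Big|\int_S\phi\,(d\sigma-d\sigma_\xi)\Big|=(n+1)\Big|\sum_{k=0}^{n-1}B_k(\phi,f)\Big|\le C\|G\| .
$$
Since $G_\xi=\mathsf PG_\xi$, this gives $\|G_\xi\|\le C\|G\|$. ∎

Łojasiewicz's inequality for the analytic function $j$ now yields $\vartheta\in(0,\frac12]$ such that
$$
|J(\Omega)-J(\Omega_*)|^{1-\vartheta}\le C\|G\| \tag{4.8}
$$
in a Hausdorff neighbourhood $\mathcal U$ of $\Omega_*$ in $\mathcal K_\theta$.

*Proof of Theorem 1.1(4).* Let $\Omega_*$ be a classical limit. Its area measure has an atom at $-E$. By Section 2.1, $p\in\Pi$, and hence $\widetilde\Omega_t\in\mathcal K_\theta$.

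Use the time $\tau=-\log\lambda$. By Lemma 4.1, $J(\widetilde\Omega_\tau)$ decreases to $J(\Omega_*)$. Shrink $\mathcal U$ so that support functions in $\mathcal U$ have a positive lower bound on $S$. By Proposition 4.2, Proposition 4.3 applies uniformly at all large times $\tau$ with $\widetilde\Omega_\tau\in\mathcal U$.

At these times (4.3) holds with $g$ between positive constants, and $G=(h_*/\tilde h)(1-1/g)$. So $-\partial_\tau J$, $\|G\|^2$ and $\|\partial_\tau\tilde h\|^2$ are comparable. By (4.8), on any such interval,
$$
\int_{\tau_1}^{\tau_2}\|\partial_\tau\tilde h\|\,d\tau\le C\big(J(\widetilde\Omega_{\tau_1})-J(\Omega_*)\big)^{\vartheta}.
$$
The support functions are uniformly Lipschitz, so their $L^2$ distance controls the Hausdorff distance. Choose $\tau_1$ along the convergent subsequence. Then the solution never leaves $\mathcal U$ after $\tau_1$, and it converges to $\Omega_*$. Proposition 4.3 gives local smooth convergence. ∎

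## 5. The limiting shapes

### 5.1. Non-obtuse angles

**Proposition 5.1.** *For $\theta\le\pi/2$, the only soliton in $\mathcal K_\theta$ is $\mathcal C$.*

*Proof.* *Step 1: the soliton is classical.* The body contains its vertical projection onto $\Pi$. If $h$ vanishes somewhere on $S$, the origin therefore lies on the relative boundary of the flat face.

As in [10, proof of Lemma 2.2], choose a horizontal outer normal $e$ there such that $-e$ points into the interior of the face. Then $\langle x,e\rangle\ge0$ on $\{h=0\}$. Also $h(x)\le h(\bar x)$ when $\langle x,e\rangle>0$, where $\bar x$ is the reflection of $x$ in $e^\perp$. Hence
$$
0=\int\langle x,e\rangle\,d\sigma\ge\int\frac{\langle x,e\rangle}h\,d\mu\ge0 .
$$
Equality forces $h|_S$, and so the body, to be symmetric about $e^\perp$. This is impossible, since the body lies on one side of $e^\perp$. Thus $h>0$ on $S$. Proposition 4.3, applied to the homothetic flow, shows that the soliton is classical.

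*Step 2: rigidity.* Put $u=h/\ell$, $a=X_{n+1}$, $z=x_{n+1}-c$, $b=a/z$ and $k=cz/\ell\ge0$. The function $b$ is smooth up to $\partial S$. Define
$$
F_0=sa/\ell,\qquad F_i=X_i+ca\,\eta_i-\zeta_i\quad(1\le i\le n),
$$
where the constants $\zeta_i$ make $\int F_i\,d\mu=0$. Put $\hat u=u-\sum\zeta_i\eta_i$.

Let $Y_0=s\nabla x_{n+1}/\ell$ and $Y_i=\ell\nabla\eta_i$. A direct computation gives
$$
\nabla F_i=(A+kbI)Y_i,\qquad \sum_{i=0}^nY_i\otimes Y_i=I,\qquad \sum_{i=0}^nF_i^2=\ell^2|\nabla\hat u|^2+s^2\hat u^2 .
$$
We have $\mathcal D_\Omega(F_i)\ge0$ for $i\ge1$. Moreover $(\Delta_\Omega+n)(z/h)=-cH$, and $F_0$ vanishes on $\partial S$. So Picone's inequality gives
$$\mathcal D_\Omega(F_0)\ge\int cH\,\frac hz\,F_0^2\,d\mu.$$
Add these inequalities, using $\ell+cz=s^2$ and $b^2H\ge2nb-\operatorname{tr}A$:
$$
n\int\sum_i F_i^2\,d\mu\le\int h\big(\operatorname{tr}A+2nkb-kb^2H\big)d\mu\le s^2\int u\operatorname{tr}A\,d\mu .
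$$
Since $\operatorname{tr}A=(\Delta_{\mathcal C}+n)u$, the right side equals $s^2\int(n\hat u^2-\ell|\nabla\hat u|^2)\,d\mu$. Hence $\hat u$ is constant. Then $A=\hat uI$, and the equation $u\det A=1$ gives $u=1$. ∎

For $\theta\le\pi/2$, every body in $\mathcal K_\theta$ meets $\Pi$, so $p\in\Pi$. By Propositions 4.2 and 5.1, the rescaled solutions converge to the shrinking cap. Proposition 4.3(2) applies to them uniformly. This proves Theorem 1.2(1).

### 5.2. Detachment

Let $\theta>\pi/2$, and write $X=(X',X_{n+1})$. For small $\kappa>0$ consider the inverted cone
$$\Omega_0=\{|X'|\le\kappa X_{n+1}\le\kappa\}\in\mathcal K_\theta.$$
The set $N$ of interior normals at its vertex contains $\mathbb S^n\setminus S^\circ$, and $\mu(N)>0$.

If the vertex belonged to $\Omega_t$ for some $t>0$, then $\mathcal X(N\times[0,t])$ would be a single point. This contradicts Definition 3.2. The vertex is the only point of $\Omega_0\cap\Pi$, so $\Omega_t$ misses $\Pi$ for every $t>0$. Fix $t\in(0,T^*)$. By continuous dependence, the solution from any body sufficiently near $\Omega_0$ also misses $\Pi$ at time $t$.

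Classical bodies occur among these. Mollify the support function of $\Omega_0$ over rotations near the identity, and add $\varepsilon\ell$. The result is smooth, has $A>0$, and equals $\varepsilon\ell$ near $\partial S$. This proves Theorem 1.2(2).

### 5.3. Stability of the cap

Let $\theta<\theta_1$. Given $\Omega\in\mathcal K_\theta$, dilate it and translate it horizontally so that $v=h/\ell-1$ is orthogonal to $1,\eta_1,\dots,\eta_n$. Call the result $\widehat\Omega$, and put
$$\mathcal E_0(\Omega)=\sup_{z\in\Omega\cap\Pi}\mathcal E(\Omega,z).$$
Maximizing $J$ over dilations shows that $\mu(S)\,\mathcal E(\widehat\Omega,0)\ge J(\widehat\Omega)-J(\mathcal C)$.

Suppose $\|v\|_\infty\le\delta$, with $\delta$ small. Lemmas 2.1 and 4.4 and (4.5) give the first inequality below, and Jensen's inequality gives the second:
$$
C^{-1}\|v\|^2\le\mathcal E_0(\Omega)\le\frac1{n+1}\log\frac{|\mathcal C|}{|\widehat\Omega|}. \tag{5.1}
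$$
The right side tends to $0$ as $\Omega\to\mathcal C$. By Lemma 4.1, $\mathcal E_0(\Omega_t)$ is non-increasing while $\Omega_t$ meets $\Pi$. Since $v$ is uniformly Lipschitz, a solution starting close enough to $\mathcal C$ keeps $\|v\|_\infty<\delta$ for all time. In particular $p\in\Pi$.

Any limit soliton $\Omega_*$ therefore satisfies $h_*/\ell=1+\sum z_i\eta_i+O(\delta)$ for some $z$. By (4.4) and (5.1), $\mathcal E(\Omega_*,0)\ge0$. The strict concavity of the logarithm then gives $|z|^2=O(\delta)$.

So Lemma 4.4, centred at $\mathcal C$, applies to $\Omega_*$ with $G=0$. It gives $w=0$ and $\nabla j(\xi)=0$. The Hessian in (4.5) is nondegenerate by Lemma 2.1. Hence $\xi=0$ and $\Omega_*=\mathcal C$.

Now let $\theta>\theta_1$. Take $h_0=\ell(1+\varepsilon\phi)$, where $\phi$ is the rotationally symmetric eigenfunction with eigenvalue $n+q$. Then
$$
\mathcal E(\Omega_0,0)=\tfrac12(q-1)\,\varepsilon^2\langle\phi^2\rangle+O(\varepsilon^3)<0 .
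$$
If $\mathcal C$ were a subsequential limit, then $p\in\Pi$, and $p=0$ by symmetry. We would have $\mathcal E(\Omega_t,0)\to0$, contrary to Lemma 4.1. This proves Theorem 1.2(3).

### 5.4. Rotationally symmetric solutions

By Section 5.1 we may assume $\theta>\pi/2$. Let $\Omega_*$ be a rotationally symmetric soliton whose area measure is concentrated on $S\cup\{-E\}$. Let $\varphi$ be the polar angle of the normal.

We first show that $h>0$ on $S$. The function $h$ is Lipschitz and $\ell/h$ is integrable, so $h>0$ for $0<\varphi\le\theta$. Suppose $h(E)=0$. Then $h(-E)>0$, so $\sigma$ has no atom at $-E$. Let $\bar x$ be the reflection of $x$ in $\Pi$. For $x_{n+1}>0$ we have $h(x)\le h(\bar x)$ and $\ell(x)>\ell(\bar x)$. This gives $\int x_{n+1}\,d\sigma>0$, which is impossible.

By Proposition 4.3, $h$ is smooth in $S^\circ$. The radius $r$ and height $a$ of the profile curve satisfy
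$$
r'=\rho\cos\varphi,\qquad a'=-\rho\sin\varphi,\qquad \rho=\frac\ell h\Big(\frac{\sin\varphi}r\Big)^{n-1},\qquad h=r\sin\varphi+a\cos\varphi .
$$
Near the pole this is equivalent to
$$r^n=n\int_0^\varphi\frac\ell h\cos\psi\,\sin^{n-1}\psi\,d\psi,\qquad \Big(\frac h{\cos\varphi}\Big)'=\frac r{\cos^2\varphi}.$$
By the contraction principle, the solution is determined by $\beta=h(E)$ and depends analytically on $\beta$. The rest of the boundary is a horizontal disc of radius $r(\theta)$.

Suppose $p\in\Pi$. Then a limit soliton has $a\ge0$, so $h(\theta)>0$ forces $r(\theta)>0$. Thus $a(\theta)=0$, the soliton is classical, and Theorem 1.1(4) gives convergence.

Suppose $p\notin\Pi$. Then every limit has $r(\theta)=0$, that is, a conical tip. Let $\mathcal B\subset(0,\infty)$ be the set of values $\beta$ of solitons with such a tip. The set of limits is connected, so it suffices to show that $\mathcal B$ contains no interval.

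Near the tip, take $r$ as the independent variable:
$$
\frac{d\varphi}{dr}=\frac{h\,r^{n-1}}{\ell\cos\varphi\,\sin^{n-1}\varphi},\qquad \frac{da}{dr}=-\tan\varphi .
$$
This system is analytic across $r=0$. So near each of its points, $\mathcal B$ is the zero set of the analytic function $\beta\mapsto\varphi|_{r=0}-\theta$. A maximal nontrivial interval $I\subset\mathcal B$ would therefore be open.

All solitons have volume $|\mathcal C|$, so along $I$
$$
\frac d{d\beta}\int\log h\,d\mu=\int\partial_\beta h\,d\sigma=\frac d{d\beta}|\Omega_\beta|=0 .
$$
Also $\int h^{-1}x\,d\mu=\int x\,d\sigma=0$, so the origin maximizes the concave function $\mathcal E(\Omega_\beta,\cdot)$. Hence $\mathcal E(\Omega_\beta)$ is constant on $I$, and the family is bounded by (4.1).

Its limits at the endpoints of $I$ are rotationally symmetric solitons with area measure on $S$. These endpoints therefore lie in $\mathcal B$, which contradicts the openness of the maximal interval $I$. This proves Theorem 1.2(4). ∎

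## 6. Perspective

Three questions remain for obtuse angles.

1. Is the limit in Theorem 1.1(3) always unique? The only unresolved case is that of non-symmetric data none of whose limits is classical.
2. How regular is the edge of the smooth part of $\partial\Omega_t$? Our curvature estimates are interior, and they allow corners on the contact line.
3. Is the cap attracting at the threshold $\theta=\theta_1$?
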